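\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ker}{\mathrm{Ker}}

\begin{document}

\title[Ramification in extensions of bounded period]
{Ramification in extensions of local fields of bounded period and arbitrary nilpotent class}
\author{Claude}
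\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L/K$ be a finite Galois extension of $p$-adic fields whose group $G$ has period $n$. We bound its upper ramification numbers by $c\,e_K$, where $e_K$ is the ramification index of $K$ and $c$ depends neither on $K$ nor on the order, nilpotent class or derived length of $G$. If $n$ divides $420$, in particular if $n\leqslant 7$, then $c$ is an absolute constant. If $n$ is arbitrary and $G$ embeds in $\GL_d$ of some commutative ring, then $c$ depends only on $n$ and $d$. If $n=p^M$ and every element of $G$ lies in a normal subgroup of class $\leqslant s$, then $c=M+c(p,s)$. The main tool is a ramification estimate for unipotent representations modulo $p$ which does not involve their dimension and is optimal up to an additive constant.
\end{abstract}
\maketitle

\section*{Introduction}

Throughout, $p$ is a prime number ($p=2$ is allowed) and $K$ is a finite extension of $\Q_p$ with ramification index $e_K$. For a finite Galois extension $L/K$, let $v(L/K)$ be its largest upper ramification number, taken to be $0$ in the tame case. Put
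$$u(L/K)=v(L/K)/e_K .$$
If the valuation of $p$ is $1$, the different of $L/K$ has valuation at most $u(L/K)+1$.

Let $K[s,M]$ be the largest Galois extension of $K$ whose group has period $p^M$ and nilpotent class $\leqslant s$. Abrashkin \cite{Ab} proved that
\begin{equation}\label{E0}
v(K[s,M]/K)=e_K\Bigl(M+\frac{s}{p-1}\Bigr)-\frac{1-\delta_{1s}}{p}
\end{equation}
if $p$ is odd, $s<p$ and $K$ contains the $p^M$-th roots of unity. We study what happens when no condition is put on $s$.

For a fixed $K$ the fields $K[s,M]$ stabilize, by the solution of the restricted Burnside problem due to Kostrikin and Zelmanov, cf.\ \cite{VL}. This gives no uniformity in $K$. Indeed, for $p^M\geqslant 4$ even the derived length of the limit group tends to infinity with $[K:\Q_p]$, by Razmyslov's theorems \cite{Ra}. The general estimates known to us involve one of the quantities which grow with $K$: the order of the group (Hensel's bound), its derived length (class field theory), or its class, as in \eqref{E0}. Sen's theorem \cite{Sen} compares ramification subgroups with subgroups of $p^M$-th powers, but only inside a given $p$-adic Lie group. So one meets the following Burnside problem for ramification.
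\medskip

{\it Is $u(L/K)$ bounded in terms of the period of $\Gal(L/K)$ alone?}
\medskip

We give a positive answer for three classes of groups, each of unbounded derived length, cf.\ Theorems \ref{T4.7}, \ref{T3.4} and \ref{T4.2}. Put $G=\Gal(L/K)$.
\medskip

$\bullet$\ {\it There is an absolute constant $c$ such that $u(L/K)\leqslant c$ whenever the period of $G$ divides $420$. In particular, if $p^M\leqslant 7$ then $v(K[s,M]/K)\leqslant c\,e_K$ for all $s$ and all $K$.}
\medskip

$\bullet$\ {\it If $G$ has period $n$ and embeds in $\GL_d(R)$ for some commutative ring $R$, then $u(L/K)\leqslant c(n,d)$. The same is true for subgroups of the unit group of any ring with a monic multilinear identity of degree $d$.}
\medskip

$\bullet$\ {\it If $G$ has period $p^M$ and each of its elements lies in a normal subgroup of class $\leqslant s$, then $u(L/K)\leqslant M+c(p,s)$.}
\medskip

The last estimate has the same main term as \eqref{E0}. The first one bounds root discriminants of number fields, cf.\ Corollary \ref{C4.8}. All three are deduced from Theorem \ref{T2.1}, which contains the following statement.
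\medskip

$\bullet$\ {\it Suppose $G\subset 1+J$, where $J$ is a finite nilpotent $\F_p$-algebra. If, after any extension of scalars, every element of $J$ generates an ideal whose $\theta$-th power is zero, then}
$$u(L/K)<\log_p\theta+14 .$$

Neither the dimension nor the nilpotency index of $J$ appears here. Cyclic extensions show that $14$ cannot be replaced by $0$.

As in \cite{Ab}, we use the field of norms to replace $K$ by a local field of characteristic $p$ with an automorphism. In place of Lie algebras we use Fontaine's $(\varphi,\Gamma)$-modules \cite{Fo}. Following Deligne \cite{De}, we read $v(L/K)$ from a radius of convergence; another use of deformations of the uniformiser can be found in \cite{Ab2}. The radius is estimated by repeated Cartier descent, in the spirit of the Frobenius antecedents of Christol and Dwork \cite{CD}. Each descent divides the order of the poles by $p$, but also creates new poles. The main point is that, after a slight shrinking of the disc, the new poles are controlled by a few Taylor coefficients. So only the subalgebras of $J$ with few generators matter.

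This argument occupies Sections \ref{S1} and \ref{S2}. In Section \ref{S3} we check its hypothesis for algebras with a polynomial identity. In Section \ref{S4} we pass to abstract groups.

\begin{remark}
We do not solve the above problem for all periods; the first cases left open are $8$, $9$ and $11$. For every prime period we reduce it to a conjecture of Zelmanov on Engel Lie algebras, cf.\ Proposition \ref{P4.3}. No attempt is made to find the best constants.
\end{remark}

{\bf Notation.} A group has period $n$ if it satisfies the law $x^n=1$. We write $G^n$ for the subgroup generated by $n$-th powers, $C_i(G)$ for the terms of the lower central series, and $\fS_N$ for the symmetric group. The ramification subgroups of the absolute Galois group $\Gamma_K$ are denoted by $\Gamma_K^{(v)}$ and are numbered as in \cite{Se}. The groups of principal units are denoted by $U^{(i)}$. If $J$ is an $\F_p$-algebra and $\CC$ is a field of characteristic $p$, then $J_\CC=J\otimes\CC$.

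\section{Preliminaries}\label{S1}

\subsection{Elementary estimates}\label{S1.1}

Recall that a finite $p$-group $H$ is powerful if $[H,H]\subset H^p$, or $[H,H]\subset H^4$ when $p=2$.

\begin{Lem}\label{L1.1}
{\rm a)} If $K'/K$ is tamely ramified then $u(LK'/K')=u(L/K)$.

{\rm b)} If $E/K$ is a Galois subextension of $L/K$ then $u(L/K)\leqslant u(E/K)+u(L/E)$.

{\rm c)} If $\Gal(L/K)$ has period $p^M$ and derived length $\leqslant l$ then $u(L/K)\leqslant l(M+1)$.

{\rm d)} If $\Gal(L/K)$ is powerful of period $p^M$ then $u(L/K)\leqslant M+2$.
\end{Lem}

\begin{proof}
Part a) is standard. Let $\varphi$ be the Herbrand function of $E/K$. Then $v(L/K)=\max\{v(E/K),\varphi(v(L/E))\}$. The slope of $\varphi$ is $e_K/e_E$ wherever $\varphi>v(E/K)$, so
\begin{equation}\label{E1.1}
\varphi(x+y)\leqslant\max\{\varphi(x),v(E/K)\}+y\,e_K/e_E \qquad (x,y\geqslant 0).
\end{equation}
This gives b). For $i>e_K/(p-1)$ we have $(U^{(i)})^p=U^{(i+e_K)}$. By class field theory this gives c) for $l=1$, and the general case follows from b).

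d) Let $H=\Gal(L/K)$ and $H_j=H^{p^j}$. Let $E_j$ be the fixed field of $H_j$ and $u_j=u(E_j/K)$. For $j\geqslant2$ the group $\Delta=H_{j-1}/H_{j+1}$ is abelian of period $p^2$, and $\Delta^p=H_j/H_{j+1}$, cf.\ \cite[1.16, 2.7]{DDMS}. Put $E=E_{j-1}$. If $x>\max\{v(E_j/E),e_E/(p-1)\}$ then $\Delta^{(x+e_E)}=(\Delta^{(x)})^p=1$. Hence \eqref{E1.1} gives
$$u_{j+1}\leqslant\max\{u_j+1,\,u_{j-1}+2\}.$$
Since $u_1\leqslant2$ and $u_2\leqslant4$, we get $u_j\leqslant j+2$ for all $j$.
\end{proof}

By a), the group $\Gal(L/K)$ can always be replaced by its wild inertia subgroup.

\subsection{Two $\Z_p$-extensions}\label{S1.2}

Write $e=e_K$, and let $k$ be the residue field of $K$. After a tame base change we may assume that
\begin{equation}\label{E1.2}
(p-1)\mid e,\qquad e>2(p-1),\qquad [k:\F_p]\geqslant3 .
\end{equation}
Then $e^*=pe/(p-1)$ is an integer divisible by $p$. Put $a=e^*-1$.

Since $a<e^*$ is prime to $p$, the group $U^{(a)}/U^{(a+1)}\simeq k$ embeds in $K^*/K^{*p}U^{(a+1)}$. Modulo the image of the cyclic group of roots of unity it still has dimension $\geqslant 2$. So there is a continuous homomorphism $\chi=(\chi_1,\chi_2):K^*\to\Z_p^2$ with $\chi(U^{(a)})=\Z_p^2$ and $\chi(U^{(a+1)})\subset p\Z_p^2$. Regard $\chi$ as a character of $\Gamma_K$. As $a>e/(p-1)$, for all $\nu\geqslant 0$ we have
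\begin{equation}\label{E1.3}
\chi(\Gamma_K^{(a+\nu e)})=p^\nu\Z_p^2,\qquad
\chi(\Gamma_K^{(a+1+\nu e)})\subset p^{\nu+1}\Z_p^2 .
\end{equation}
In particular, $\Gamma_K^{(a+\nu e)}$ is generated by its intersections with $\Ker\chi_1$ and $\Ker\chi_2$.

Fix $i\in\{1,2\}$ and let $K_\infty$ be the fixed field of $\Ker\chi_i$. It is a totally ramified $\Z_p$-extension of $K$ with upper ramification numbers $a+\nu e$. The corresponding lower numbers are
$$a+e(p+\dots+p^\nu)=e^*p^\nu-1 .$$
Let $\cK=k((t))$ be its field of norms, and let $\gamma$ generate $\Gal(K_\infty/K)$. We use the following facts from \cite[\S3]{Wi}.

--- The element $\gamma$ acts $k$-linearly on $\cK$, and
\begin{equation}\label{E1.4}
\lambda_\nu(t):=\gamma^{p^\nu}(t)-t\in t^{e^*p^\nu}k[[t]]^\times .
\end{equation}

--- The group $\Gamma_K$ acts on $\cK_{\mathrm{sep}}$, compatibly with its action on $\cK$. This identifies $\Ker\chi_i$ with $\Gamma_\cK$, and
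\begin{equation}\label{E1.5}
\Gamma_K^{(a+\nu e)}\cap\Ker\chi_i=\Gamma_\cK^{(e^*p^\nu-1)} .
\end{equation}

\subsection{Taylor expansions}\label{S1.3}

Let $\CC$ be the completed algebraic closure of $\cK$, with valuation ring $O_\CC$ and $v(t)=1$. Fix a compatible system of rational powers of $t$ in $\CC$. For rational $c>1$, let $\cO_c\subset\CC[[z]]$ be the ring of series which converge on the disc $D_c=\{v(z)\geqslant c\}$. It is complete for the valuation
$$v_c\Bigl(\sum a_mz^m\Bigr)=\min_m\,(v(a_m)+cm).$$
Write $\sigma$ for the $p$-th power map and put $\partial=d/dz$. On both $\cO_c$ and $\CC[[z]]$, the kernel of $\partial$ is the image of $\sigma$.

The map $\iota:f(t)\mapsto f(t+z)$ embeds $\cK$ in every $\cO_c$. Let $\cL\subset\CC$ be a finite Galois extension of $\cK$. By Hensel's lemma, $\iota$ extends uniquely to an embedding $\iota:\cL\to\CC[[z]]$ with $\iota(x)\equiv x\bmod z$. The next lemma is a form of the criterion in \cite[Appendice]{De}.

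\begin{Lem}\label{L1.2}
If $r>1$ and $\iota(\cL)\subset\cO_r$ then $v(\cL/\cK)<r-1$.
\end{Lem}

\begin{proof}
We may assume that the inertia group $I$ of $\cL/\cK$ is non-trivial. Write $\cL=k'((x))$, $t=h(x)$ and $X=\iota(x)$. The Eisenstein equation for $x$ shows that $X$ maps $D_r$ into the open unit disc, and $h(X(z))=t+z$ on $D_r$. Thus $X$ is injective. It therefore maps $D_r$ onto a disc $D'=\{v(y-x)\geqslant b\}$, with $v(X(z)-x)=v(z)+b-r$.

The series $h$ is injective on $D'$, so $b>v(\tau x-x)$ for all $\tau\neq 1$ in $I$. By Weierstrass preparation, $v(h(y)-t)=\sum_{\tau\in I}v(y-\tau x)$. Taking $y=X(z)$ with $v(z)=r$, we obtain
$$r>\max_{\tau\ne1}v(\tau x-x)+\sum_{\tau\ne1}v(\tau x-x).$$
The right-hand side equals $v(\cL/\cK)+1$, cf.\ \cite[IV, \S3, Lemma 3]{Se}.
\end{proof}

For $1<c\leqslant e^*/p$, let $\gamma$ act $\CC$-linearly on $\cO_c$ by the substitution $z\mapsto z+\lambda_0(t+z)$. Then $\iota:\cK\to\cO_c$ commutes with $\gamma$ and $\sigma$. From now on $\lambda_\nu$ means $\lambda_\nu(t+z)$, so that $\gamma^{p^\nu}(z)=z+\lambda_\nu$. Put
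$$R_c=\Bigl\{\sum a_mz^m\in\cO_c\ \Big|\ v(a_m)\geqslant -cp\lfloor m/p\rfloor\Bigr\}.$$
This is the closed $O_\CC$-subalgebra of $\cO_c$ generated by $z$ and $(z/t^c)^p$. It is stable under $\partial$, and $v_c\geqslant0$ on it.

\begin{Lem}\label{L1.3}
If $1<c\leqslant e^*/p$ then

{\rm a)} $z^m\in t^{c(m-p+1)}R_c$ for all $m\geqslant0$;

{\rm b)} $\lambda_\nu\in t^{e^*p^\nu}R_c^\times$ for all $\nu\geqslant0$;

{\rm c)} $(\gamma-1)R_c\subset t^{e^*}R_c$.
\end{Lem}

\begin{proof}
Part a) is clear. The ring $R_c$ contains $k[[t+z]]$, and $(t+z)^p/t^p=1+(z/t)^p$ is a unit of $R_c$. As $p\mid e^*$, part b) follows from \eqref{E1.4}. For c), note that $\gamma$ moves the two generators of $R_c$ by $\lambda_0$ and $(\lambda_0/t^c)^p$, and that $p(e^*-c)\geqslant e^*$.
\end{proof}

\section{Unipotent representations modulo $p$}\label{S2}

\subsection{Width of a nilpotent algebra}\label{S2.1}

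Let $J$ be a finite nilpotent associative $\F_p$-algebra, and let $A=\F_p\oplus J$.

\begin{definition}
Let $\theta$ be a positive integer. We say that $J$ has {\it width} $\leqslant\theta$ if, for every field $\CC$ of characteristic $p$ and every sequence $b_0,b_1,\ldots$ in $J_\CC$,
$$b_{m_1}\cdots b_{m_n}\ne0\quad\Longrightarrow\quad n^2\leqslant\theta\sum_{i=1}^n(2m_i+1).$$
\end{definition}

We shall use two sufficient conditions.
\medskip

(W1) {\it If every element of every $J_\CC$ generates an ideal with zero $\theta$-th power, then $J$ has width $\leqslant\theta$.}

Indeed, suppose $m$ occurs $n_m$ times among the $m_i$. Then $n_m\leqslant\theta$. Group the terms of $n^2=\sum n_mn_{m'}$ according to $\max\{m,m'\}$ to get $n^2\leqslant\theta\sum(2m+1)n_m$.
\medskip

(W2) {\it If, for all $r$, every word of length $\geqslant\kappa r$ in $r$ elements of $J_\CC$ is zero, then $J$ has width $\leqslant\kappa^2$.}

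Indeed, if the $m_i$ take $r$ distinct values then $n<\kappa r$ and $\sum(2m_i+1)\geqslant r^2$.

\begin{Thm}\label{T2.1}
If $\Gal(L/K)$ embeds in $1+J$, where $J$ has width $\leqslant\theta$, then $u(L/K)<\log_p\theta+14$.
\end{Thm}

The proof is given in Subsections \ref{S2.2}--\ref{S2.4}. We assume \eqref{E1.2} and keep the notation of Subsections \ref{S1.2} and \ref{S1.3}.

\subsection{Pairs on a disc}\label{S2.2}

Let $\sigma$, $\gamma$ and $\partial$ act on $A\otimes\cO_c$ through the second factor. Extend $v$ to $A_\CC$ and $v_c$ to $A\otimes\cO_c$ by taking the minimum over the coordinates in an $\F_p$-basis of $A$. Then $v_c(XY)\geqslant v_c(X)+v_c(Y)$ and $v_c(\sigma X)=p\,v_c(X)$.

For $1<c\leqslant e^*/p$, a {\it pair on} $D_c$ consists of $P,B\in1+J\otimes\cO_c$ such that
\begin{equation}\label{E2.1}
\gamma(P)B=\sigma(B)P .
\end{equation}
A {\it solution} of the pair is an element $F\in1+J\otimes\CC[[z]]$ with $\sigma F=PF$. Write $B=1+\sum_{m\geqslant0}b_mz^m$, and measure the poles of the pair by
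\begin{gather*}
\mu_c(P)=\max\{-v_c(P),\,-v_c(P^{-1})\},\\
\omega_c(B)=\sup\{-v(b_{m_1}\cdots b_{m_n})-c(m_1+\dots+m_n)\}.
\end{gather*}
The supremum is over all words, including the empty one. It is finite because $J$ is nilpotent. Both numbers are non-negative.

\begin{Lem}\label{L2.2}
If $\mu_c(P)\leqslant\mu$ then every solution converges on $D_r$ for $r>c+4\mu$.
\end{Lem}

\begin{proof}
Write $F\cdot F(0)^{-1}=\sum E_mz^m$ and $P^{-1}=\sum Q_mz^m$. Then $E_0=1$, $v(Q_m)\geqslant-\mu-cm$, and
$$E_m=\sum_{0\leqslant l\leqslant m/p}Q_{m-pl}\,\sigma(E_l)\,P(0).$$
We show by induction that $v(E_m)\geqslant2\mu-(c+4\mu)m$ for $m\geqslant1$. The term with $l=0$ has valuation $\geqslant-2\mu-cm$, which is enough. A term with $l\geqslant1$ has valuation at least
$$-2\mu-c(m-pl)+p\,\bigl(2\mu-(c+4\mu)l\bigr)\geqslant2\mu-(c+4\mu)m .\qedhere$$
\end{proof}

\subsection{Descent}\label{S2.3}

\begin{Prop}\label{P2.3}
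Let $1<c<c'=c+\eta\leqslant e^*/p$ be rational. Let $(P,B)$ be a pair on $D_c$ with a solution $F$, and let
$$\Omega\geqslant\omega_c(B)+2\theta e^{*2}/\eta .$$
Then there is a pair $(P',B')$ on $D_{c'}$ with a solution $F'$ such that

{\rm a)} $\omega_{c'}(B')\leqslant\Omega/p$;

{\rm b)} $\mu_{c'}(P')\leqslant(1+1/p)\,\Omega+\mu_c(P)/p$;

{\rm c)} if $r\geqslant c'$ and $F'$ converges on $D_r$, then so does $F$.
\end{Prop}

\begin{proof}
{\it Step 1. A bounded ring in which $B$ is close to $1$.} Put $\delta=e^*+(p-1)c'$, so that $\delta+\eta/2<2e^*$. Let $\Lambda$ be the closed unital $O_\CC$-subalgebra of $A_\CC$ generated by the elements $\beta_m=t^{c'm-\delta}b_m$. By the definition of width, a non-zero product $\beta_{m_1}\cdots\beta_{m_n}$ has valuation at least
$$-\omega_c(B)+\eta\sum m_i-n\delta\ \geqslant\ -\omega_c(B)+\frac{\eta n^2}{2\theta}-2e^*n\ \geqslant\ -\Omega .$$
So $v\geqslant-\Omega$ on $\Lambda$.

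Let $\cR$ be the closure of $\Lambda\cdot R_{c'}$ in $A\otimes\cO_{c'}$. It is a ring, it is stable under $\partial$, and $v_{c'}\geqslant-\Omega$ on it. By Lemma \ref{L1.3}a),c),
\begin{equation}\label{E2.2}
B-1\in t^{e^*}\cR,\qquad(\gamma-1)\cR\subset t^{e^*}\cR .
\end{equation}

{\it Step 2. The element $N=-P^{-1}\partial P$ lies in $\cR$.} Consider the $\CC$-linear operator $T:Y\mapsto\gamma(Y)B$, and put $B_\nu=T^{p^\nu}(1)$. By \eqref{E2.2} we have $(T-1)\cR\subset t^{e^*}\cR$. Since the characteristic is $p$,
$$B_\nu-1=(T-1)^{p^\nu}(1)\in t^{e^*p^\nu}\cR .$$
By Lemma \ref{L1.3}b), it follows that $(B_\nu-1)/\lambda_\nu\in\cR$.

Iterating \eqref{E2.1} gives $\gamma^{p^\nu}(P)B_\nu=\sigma(B_\nu)P$, that is,
$$P(z+\lambda_\nu)\,\frac{B_\nu-1}{\lambda_\nu}
=\frac{\sigma(B_\nu-1)}{\lambda_\nu}\,P-\frac{P(z+\lambda_\nu)-P(z)}{\lambda_\nu}\,.$$
Let $\nu\to\infty$. The first fraction on the right has valuation at least $(p-1)e^*p^\nu-p\Omega$, so it tends to $0$. The second tends to $\partial P$. Hence $(B_\nu-1)/\lambda_\nu\to N$, and $N\in\cR$.

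{\it Step 3. Cartier descent.} We have $\partial^i(P^{-1})=N_iP^{-1}$, where $N_0=1$ and $N_{i+1}=\partial N_i+N_iN\in\cR$. Put
$$V=\sum_{0\leqslant i<p}\frac{(-z)^i}{i!}\,N_i\ \in\ \cR\cap(1+J\otimes\cO_{c'}).$$
As $V-1$ is nilpotent, $V^{-1}\in\cR$. As $\partial^p=0$, we have $\partial(VP^{-1})=0$. So $VP^{-1}$ lies in the image of $\sigma$.

The elements $\sigma(V)PV^{-1}$ and $\gamma(V)BV^{-1}$ form a pair on $D_{c'}$, with solution $VF=VP^{-1}\sigma(F)$. The first of them and the solution lie in the image of $\sigma$. By \eqref{E2.1}, so does the second. We can therefore define a pair $(P',B')$ and its solution $F'$ by
$$\sigma P'=\sigma(V)PV^{-1},\qquad\sigma B'=\gamma(V)BV^{-1},\qquad\sigma F'=VF .$$
The first formula gives b) and the last one gives c).

Finally, $\sigma B'\in\cR$. So if $B'=1+\sum b'_mz^m$, then $\sigma(b'_m)\in t^{-c'pm}\Lambda$. Since $\Lambda$ is a ring,
$$p\,v(b'_{m_1}\cdots b'_{m_n})\geqslant-\Omega-pc'(m_1+\dots+m_n).$$
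This is a).
\end{proof}

\subsection{Proof of Theorem \ref{T2.1}}\label{S2.4}

Let $\rho:\Gamma_K\to1+J$ be the given homomorphism. Let $\cL/\cK$ be the extension cut out by its restriction to $\Gamma_\cK$. Apply the additive Hilbert 90 along the powers of $J$. This gives $f\in1+J\otimes\cL$ with $g(f)=f\rho(g)$ for all $g\in\Gamma_\cK$. The coordinates of $f$ generate $\cL$ over $\cK$.

Lift $\gamma$ to $\tilde\gamma\in\Gamma_K$. The elements
$$\sigma(f)f^{-1},\qquad\tilde\gamma(f)\,\rho(\tilde\gamma)^{-1}f^{-1}$$
are $\Gamma_\cK$-invariant and satisfy \eqref{E2.1}. Their images under $\iota$ form a pair $(P^{(0)},B^{(0)})$ on $D_{c_0}$, where $c_0=e^*/(2p)>1$. This pair has the solution $\iota(f)$.

Put $\Pi=24p\theta e^*$. Choose $n$ such that $(4/3)^n\Pi$ exceeds both $\omega_{c_0}(B^{(0)})$ and $\mu_{c_0}(P^{(0)})$. Define
$$w_j=(4/3)^{n-j}\Pi,\qquad\eta_j=4\theta e^{*2}/w_j,\qquad c_{j+1}=c_j+\eta_j .$$
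Then $\eta_0+\dots+\eta_{n-1}<12\theta e^{*2}/\Pi=e^*/(2p)$. Hence $c_n<e^*/p$, however large $n$ is.

We construct pairs $(P^{(j)},B^{(j)})$ on $D_{c_j}$, for $0\leqslant j\leqslant n$, with
$$\omega_{c_j}(B^{(j)})\leqslant w_j,\qquad\mu_{c_j}(P^{(j)})\leqslant9w_j .$$
Given the $j$-th pair, apply Proposition \ref{P2.3} with $\eta=\eta_j$ and $\Omega=3w_j/2$. As $p\geqslant2$, the new pair has $\omega\leqslant3w_j/4=w_{j+1}$ and $\mu\leqslant9w_j/4+9w_j/2=9w_{j+1}$.

By Lemma \ref{L2.2}, the solutions of the last pair converge on $D_r$ for $r=865p\theta e^*>c_n+36\Pi$. By Proposition \ref{P2.3}c), so does $\iota(f)$. Thus $\iota(\cL)\subset\cO_r$, and $v(\cL/\cK)<r-1$ by Lemma \ref{L1.2}.

Let $\nu=\lceil\log_p(865p\theta)\rceil$. By \eqref{E1.5}, $\rho$ is trivial on $\Gamma_K^{(a+\nu e)}\cap\Ker\chi_i$. This holds for $i=1$ and for $i=2$, so $\rho$ is trivial on $\Gamma_K^{(a+\nu e)}$. Consequently
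$$u(L/K)<\frac p{p-1}+\nu<4+\log_2865+\log_p\theta<\log_p\theta+14 .$$
The theorem is proved. \qed

\subsection{Families of representations}\label{S2.5}

\begin{Cor}\label{C2.4}
Let $R$ be a commutative $\F_p$-algebra, and let $\mathfrak a$ be an ideal with $x^{p^n}=0$ for all $x\in\mathfrak a$. If $\Gal(L/K)$ embeds in the kernel of $\GL_d(R)\to\GL_d(R/\mathfrak a)$, then
$$u(L/K)<n+2\log_pd+14 .$$
\end{Cor}

\begin{proof}
The entries of the matrices $g-1$ generate a finite nilpotent algebra $\mathfrak m$. The identity $x^{p^n}=0$ persists in $\mathfrak m_\CC$. So any $d^2$ elements of $\mathfrak m_\CC$ generate an ideal whose $d^2p^n$-th power is zero. Apply (W1) to the algebra of $d\times d$ matrices over $\mathfrak m$.
\end{proof}

\begin{remark}
The $n$-th layer of the extension $K_\infty/K$ of Subsection \ref{S1.2} has $u\geqslant n$. Its group embeds in $1+J$ for $J=X\F_p[X]/(X^{p^n})$. So the main terms in Theorem \ref{T2.1} and Corollary \ref{C2.4} are the best possible.
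\end{remark}

\section{Algebras with a polynomial identity}\label{S3}

\subsection{Words and symmetrizers}\label{S3.1}

We say that a ring has {\it degree} $\leqslant d$ if it satisfies an identity
\begin{equation}\label{E3.1}
x_1\cdots x_d=\sum_{1\ne\pi\in\fS_d}\alpha_\pi\,x_{\pi1}\cdots x_{\pi d},\qquad\alpha_\pi\in\Z .
\end{equation}
By the Amitsur--Levitzki theorem, the ring of $d\times d$ matrices over a commutative ring has degree $\leqslant2d$. We need two combinatorial results.

--- (Latyshev \cite{La}.) At most $d^{2N}$ permutations of $1,\dots,N$ have no decreasing subsequence of length $d$. Over a field, the multilinear polynomials in $N$ variables, taken modulo the consequences of \eqref{E3.1}, form a space of dimension $\leqslant d^{2N}$. By identifying variables, one gets the same bound for each multihomogeneous component of total degree $N$.

--- (Shirshov's lemma, with the linear bound of \cite{BK}.) There is an integer $S(d,n)$ such that every word of length $\geqslant S(d,n)\,r$ in $r$ ordered letters either contains a power $w^{n+1}$ or is $d$-divisible. A word is $d$-divisible if it has $d$ consecutive subwords, every non-trivial permutation of which makes it lexicographically smaller.

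The following consequence is well known.

\begin{Lem}\label{L3.1}
Let $x_1,\dots,x_r$ lie in an algebra of degree $\leqslant d$. Suppose that the $x_i$ and all their iterated Lie brackets have zero $n$-th power. Then every word of length $\geqslant S(d,n)\,r$ in the $x_i$ is zero.
\end{Lem}

\begin{proof}
Otherwise take the lexicographically smallest non-zero word of some such length. By \eqref{E3.1} it is not $d$-divisible. So it contains $w^{n+1}$, and we may assume that $w$ is not a proper power. It then contains $w_1^n$, where $w_1$ is the largest cyclic shift of $w$. By the Lyndon--Shirshov construction, $w_1$ is the leading word of an iterated bracket $\ell$. The relation $\ell^n=0$ expresses our word through smaller ones, a contradiction.
\end{proof}

Call the sum of all elements of a finite group its {\it norm}. The next lemma is close to Kemer's theorem that algebras with a polynomial identity in characteristic $p$ satisfy a symmetric identity \cite{Ke}.

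\begin{Lem}\label{L3.2}
For every $C$ there is $N_0=N_0(p,C)$ such that, for $N\geqslant N_0$, the norm of $\fS_N$ annihilates every $\F_p[\fS_N]$-module of dimension $\leqslant C^N$.
\end{Lem}

\begin{proof}
The norm of a finite group $H$ spans the socle of the projective cover $P_H\subset\F_p[H]$ of the trivial module. So a module which is not annihilated by the norm contains $P_H$.

Let $r=p^j-1$. The Specht module of the $r\times r$ square has a trivial submodule in characteristic $p$, by \cite[Theorem 24.4]{Ja}. By Brauer reciprocity and the hook formula,
$$\dim P_{\fS_{r^2}}\geqslant(r^2)!/(2r)^{r^2}\geqslant(r/6)^{r^2}.$$
If the norm of $\fS_N$ acts non-trivially on a module, then so does the norm of the subgroup $(\fS_{r^2})^{\lfloor N/r^2\rfloor}$. The module then has dimension $\geqslant(r/6)^{N-r^2}$. It remains to fix $r>6\max\{C,1\}$.
\end{proof}

\subsection{Linear groups of bounded period}\label{S3.2}

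\begin{Prop}\label{P3.3}
Let $G$ be a finite group of period $q=p^M$. Let $A=\F_p\oplus J$ be a quotient of $\F_p[G]$ of degree $\leqslant d$, where $J$ is the image of the augmentation ideal. Then the width of $J$ is bounded in terms of $q$ and $d$.
\end{Prop}

\begin{proof}
Put $S=S(d,q)$. Take $g_1,\dots,g_r\in G$, and let $J'$ be the algebra generated by the $g_i-1$. The graded algebra $\bigoplus_{j\geqslant1}J'^j/J'^{j+1}$ has degree $\leqslant d$ and is generated by the classes of the $g_i-1$. Each iterated bracket of these generators is the class of $g-1$, where $g$ is the corresponding group commutator, and $(g-1)^q=0$. So Lemma \ref{L3.1} gives
\begin{equation}\label{E3.2}
J'^{\,Sr}=0 .
\end{equation}

We now find $Q=Q(q,d)$ such that $b^Q=0$ for all $b\in J_\CC$. Write $b$ as a $\CC$-linear combination of elements $g_i-1$. Then $b^Q$ is a linear combination of values, at such elements, of polynomials $s_m(x_1,\dots,x_r)$. Here $m=(m_1,\dots,m_r)$ consists of positive integers with sum $Q$, and $s_m$ is the sum of all words of multidegree $m$.

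If $Q\geqslant Sr$, these values vanish by \eqref{E3.2}. Suppose $Q<Sr$. Then at least half of the $m_i$ are $\leqslant2S$. So there are $N\geqslant r/(4S)>Q/(4S^2)$ variables with the same $m_i$. The group $\fS_N$ permutes these variables and acts freely on the words of multidegree $m$. Hence $s_m$ lies in the image of its norm. Modulo the consequences of \eqref{E3.1}, the words of multidegree $m$ span an $\fS_N$-module of dimension at most
$$d^{2Q}\leqslant(d^{8S^2})^N .$$
By Lemma \ref{L3.2}, $s_m$ vanishes on $A$ once $Q$ is large in terms of $q$ and $d$.

Now Lemma \ref{L3.1} applies to arbitrary elements of $J_\CC$. So (W2) holds with $\kappa=S(d,Q)$.
\end{proof}

\begin{Thm}\label{T3.4}
If $\Gal(L/K)$ has period $n$ and embeds in the unit group of a ring $R$ of degree $\leqslant d$, then $u(L/K)\leqslant c(n,d)$.
\end{Thm}

\begin{proof}
By Lemma \ref{L1.1}a), we may assume that $G=\Gal(L/K)$ has period $q=p^M$, where $q>1$ divides $n$. We may also assume that $R$ is generated by $G$. Then $R$ embeds in the product of the rings $R_\ell=R\otimes\Z_\ell$. The invariant $u$ of a compositum is the maximum of those of its factors. So it is enough to treat the case $G\subset R_\ell^\times$.

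Let $\ell\ne p$. Then $G$ embeds in the semisimple quotient of $R_\ell$, which is a product of matrix algebras of size $\leqslant d$ over finite fields. Representations of $p$-groups over $\bar\F_\ell$ are monomial. So $G$ has derived length $\leqslant d$, and Lemma \ref{L1.1}c) applies.

Let $\ell=p$, and put $G_i=G\cap(1+p^iR_p)$. Proposition \ref{P3.3} and Theorem \ref{T2.1} apply to $G/G_1$. The groups $G_i/G_{i+1}$ are abelian. If $1+x\in G_2$, then $(1+x)^q-1$ is $qx$ times a unit, so $qx=0$. Hence $G_{M+2}$ is abelian. Thus $G_1$ has derived length $\leqslant M+2$, and we conclude by Lemma \ref{L1.1}b),c).
\end{proof}

\section{Applications to groups of bounded period}\label{S4}

\subsection{The algebra $A(G)$}\label{S4.1}

Let $G$ be a non-trivial finite $p$-group. It acts by conjugation on every elementary abelian section $Y_1/Y_2$ with $Y_1$ and $Y_2$ normal in $G$. Denote by $A(G)$ the quotient of $\F_p[G]$ by the common annihilator of these modules.

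\begin{Prop}\label{P4.1}
If $G=\Gal(L/K)$ has period $q=p^M$ and $A(G)$ has degree $\leqslant d$, then $u(L/K)$ is bounded in terms of $q$ and $d$.
\end{Prop}

\begin{proof}
Let $Z$ be the kernel of $G\to A(G)^\times$, and put $Y=C_{M+1}(Z)$. The group $Y/[Y,Y]$ is filtered by $M$ of the above sections. Therefore
$$C_{2M+1}(Z)\subset[Y,Y]\subset C_{2M+2}(Z),$$
and $Z$ has class $\leqslant2M$. Apply Theorem \ref{T3.4} to $G/Z$, and use Lemma \ref{L1.1}b),c).
\end{proof}

A multilinear identity holds in $A(G)$ as soon as it holds for elements of $G$. Below we obtain such identities by counting dimensions.

\subsection{Groups covered by nilpotent normal subgroups}\label{S4.2}

\begin{Thm}\label{T4.2}
Suppose $G=\Gal(L/K)$ has period $p^M$ and each element of $G$ lies in a normal subgroup of class $\leqslant s$. Then $u(L/K)\leqslant M+c(p,s)$.
\end{Thm}

\begin{proof}
We first bound the degree of $A(G)$. The hypothesis implies that
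\begin{equation}\label{E4.1}
(g-1)a_1(g-1)\cdots a_s(g-1)=0
\end{equation}
for all $g\in G$ and $a_i\in A(G)$. Let $A_r$ be the quotient of the group algebra over $\F_p$ of the free group on $g_1,\dots,g_r$ by all the relations \eqref{E4.1}. A word in the $g_i-1$ is zero in $A_r$ if some letter occurs more than $s$ times. In particular, the augmentation ideal of $A_r$ is nilpotent.

Choose generators $h_0,\dots,h_s$ among the $g_i$, with repetitions allowed. Put $g=\prod_{i\in T}h_i$ in \eqref{E4.1}, and take the alternating sum over all $T\subset\{0,\dots,s\}$. In the associated graded algebra we obtain
$$\sum_\pi x_{\pi0}\,a_1\,x_{\pi1}\cdots a_s\,x_{\pi s}=0,$$
where $x_i$ is the class of $h_i-1$.

Now fix a multidegree and give distinct labels to its $N\leqslant sr$ letters. The last relation expresses every word through those with no decreasing subsequence of length $s+1$. There are at most $(s+1)^r$ multidegrees, so
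$$\dim A_r\leqslant(s+1)^{r+2sr}.$$
For some $r=r(s)$ this is less than $r!$. The products $g_{\pi1}\cdots g_{\pi r}$ are then linearly dependent in $A_r$. Hence $A(G)$ has degree $\leqslant r(s)$. The same holds for every quotient of $G$.

Let $l=\lfloor\log_p2s\rfloor$, $b=2l+2$ and $H=G^{p^b}$. By Fitting's theorem, any $x,y\in G$ generate a group of class $\leqslant2s$. By Dark's form of the collection formula \cite[Ch.~11, \S1]{Pa}, the commutator $[x^{p^b},y^{p^b}]$ is a product of powers with exponents $\binom{p^b}i\binom{p^b}j$, where $1\leqslant i,j\leqslant2s$. These exponents are divisible by $p^{2b-2l}=p^{b+2}$. So $[H,H]\subset H^{p^2}$, and $H$ is powerful.

It remains to apply Proposition \ref{P4.1} to $G/H$ and Lemma \ref{L1.1}d) to $H$, and to add the two bounds by Lemma \ref{L1.1}b).
\end{proof}

\subsection{Burnside groups}\label{S4.3}

Let $\fL$ be the free Lie $\F_p$-algebra on $x_1,x_2,\ldots$ with the Engel identity $(\mathrm{ad}\,x)^{p-1}=0$. This identity is equivalent to its complete linearization. Let $U_0$ be the associative algebra with $1$ generated by $\mathrm{ad}\,\fL$. Zelmanov conjectured that $U_0$ satisfies a polynomial identity, cf.\ the discussion in \cite{EDT}.

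\begin{Prop}\label{P4.3}
Let $q=p^M$. Each of the following conditions implies that $u(L/K)$ is bounded, uniformly in $K$, for all $L/K$ with group of period $q$:

{\rm a)} for some $m$, all finite groups of period $q$ with $m+1$ generators have order $<p^{m!}$;

{\rm b)} $q=p$ and $U_0$ satisfies a polynomial identity.
\end{Prop}

\begin{proof}
a) Let $\Phi$ be the largest finite group of period $q$ with generators $g_0,\dots,g_m$. Let $Y$ be the normal closure of $g_0$. The space $Y/Y^p[Y,Y]$ has dimension $<m!$. So the class of $g_0$ in it is annihilated by some non-trivial combination $\sum\alpha_\pi g_{\pi1}\cdots g_{\pi m}$.

Let $G$ be finite of period $q$, and let $Y_1/Y_2$ be one of the sections from Subsection \ref{S4.1}. There is a homomorphism $\Phi\to G$ sending $g_0$ to any given element of $Y_1$, and the other $g_i$ to any given elements of $G$. It sends $Y^p[Y,Y]$ into $Y_2$. Hence $A(G)$ has degree $\leqslant m$, and Proposition \ref{P4.1} applies.

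b) Let $U_0$ have degree $\leqslant d$, and put $S=S(d,p-1)$. By Lemma \ref{L3.1} and Latyshev's bound, the operators $\mathrm{ad}\,x_1,\dots,\mathrm{ad}\,x_r$ generate an algebra of dimension $\leqslant2^{(S+1)r}d^{2Sr}$. So $x_1,\dots,x_r$ generate a Lie subalgebra of dimension $\leqslant C^r$, where $C$ is a constant.

If $G$ has period $p$, then its Lie algebra $\bigoplus C_i(G)/C_{i+1}(G)$ satisfies the above Engel identity \cite{VL}. So a finite such $G$ with $r$ generators has order $\leqslant p^{C^r}$. Thus a) holds.
\end{proof}

\subsection{A criterion for a polynomial identity}\label{S4.4}

\begin{Prop}\label{P4.4}
If some commutator $[x_1,\dots,x_l]$ generates a nilpotent ideal of $\fL$, then $U_0$ satisfies a polynomial identity.
\end{Prop}

The proof imitates arguments with elements having finitely many conjugates in a group. It also uses Zelmanov's device of extending scalars by elements of square zero, cf.\ \cite{VL}.

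Since $(p-1)!$ is invertible, the linearized Engel identity rewrites any product of $p-1$ Lie monomials in $U_0$ through products of fewer Lie monomials. Therefore
\begin{equation}\label{E4.2}
\text{$U_0$ is spanned by products of fewer than $p$ Lie monomials,}
\end{equation}
and this rewriting preserves degrees.

Let $E=\F_p[\varepsilon_1,\varepsilon_2,\ldots]/(\varepsilon_i^2)$, with maximal ideal $E^+$. Let $U$ be the free associative $\F_p$-algebra of countable rank, taken modulo the polynomials which vanish in $U_0\otimes E$ on all elements of $\mathrm{ad}\,\fL\otimes E^+$. It has the following properties.

--- $U$ is a quotient of $U_0$, and the two algebras have the same multilinear relations.

--- Lie polynomials may be substituted for the variables in any relation of $U$.

--- A polynomial homogeneous in a variable $y$ is zero in $U$ if and only if its complete linearization in $y$ is zero. This holds because $E^+$ is spanned by elements of square zero.
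\medskip

By a {\it form} we mean a polynomial $\beta(y;z)$ which is multilinear in $y$ and in a finite list of variables $z$. It may also involve some further variables, which are kept fixed. Call $\beta$ {\it small in} $y$ if the elements $\beta(y;\ell)$, for all lists $\ell$ of Lie polynomials, together generate a nilpotent ideal of $U$.

\begin{Lem}\label{L4.5}
The following conditions are equivalent:

{\rm a)} $\beta$ is small in $y$;

{\rm b)} for some $d$ there are $\alpha_\pi\in\F_p$, not all zero, such that for all $a_i\in U$,
$$\sum_{\pi\in\fS_d}\alpha_\pi\,\beta(y_{\pi1};z^1)\,a_1\,\beta(y_{\pi2};z^2)\cdots a_{d-1}\,\beta(y_{\pi d};z^d)=0,$$
where the $y_i$ and the entries of the lists $z^i$ are distinct new variables;

{\rm c)} there is $C$ such that, for all $N$, all $a_i\in U$, all Lie polynomials $y_i$ and all lists $\ell^i$ of Lie polynomials, the products
$$a_0\,\beta(y_{\pi1};\ell^1)\,a_1\cdots\beta(y_{\pi N};\ell^N)\,a_N\qquad(\pi\in\fS_N)$$
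span a space of dimension $\leqslant C^N$.
\end{Lem}

\begin{proof}
Linearization shows that a) implies b).

Assume b). After renumbering the $y_i$, the order-reversing permutation has a non-zero coefficient. So the products in c) are spanned by those for which $\pi$ has no decreasing subsequence of length $d$. This gives c).

Assume c). Take distinct new variables for the $y_i$ and the entries of the $\ell^i$, and words in further new variables for the $a_i$. The span is then an $\fS_N$-module. By Lemma \ref{L3.2} it is killed by the norm, for some $N$ independent of these words. This says that the complete linearization of $a_0\beta(y;\ell^1)a_1\cdots\beta(y;\ell^N)a_N$ is zero. So this product is zero, and a) follows by substitution.
\end{proof}

\begin{Lem}\label{L4.6}
Let $\beta(y;z)$ be small in $y$. Suppose that $\beta([y,y'];z)=\beta_1+\beta_2$, where $\beta_1$ and $\beta_2$ are multilinear in $y,y',z$, the form $\beta_1$ is small in $y$, and the form $\beta_2$ is small in $y'$. Then $\beta([y,y'];z)$ is small in $y$.
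\end{Lem}

\begin{proof}
Choose $C\geqslant 1$ which serves in Lemma \ref{L4.5}c) for $\beta$, $\beta_1$ and $\beta_2$.

Consider the partition $(r(p-1),\dots,2(p-1),p-1)$ of $N=(p-1)r(r+1)/2$. It is a $p$-core, so its Specht module $D$ is simple and projective. Its hook lengths are $<pr$, and $(pr)^2\leqslant4pN$. Hence
\begin{equation}\label{E4.3}
(\dim D)^2\geqslant (N!)^2/(4pN)^N\geqslant N!/(12p)^N .
\end{equation}

Fix words $a_1,\dots,a_{N-1}$ in new variables, and put
$$w=\beta([y_1,y_1'];z^1)\,a_1\cdots a_{N-1}\,\beta([y_N,y_N'];z^N).$$
The group $\fS_N\times\fS_N$ acts on $U$ by permuting the $y_i$ and the $y'_i$ separately. Let $W$ be the submodule generated by $w$. Let $\epsilon$ be the central idempotent of $D$ in the group algebra of the first factor. We show that $\epsilon w=0$ for all large $r$, independently of the $a_i$. By Lemma \ref{L4.5}b), this proves the lemma.

Suppose $\epsilon w\ne0$. Then $W$ has a simple quotient $D\boxtimes D'$. Under the diagonal subgroup, $w$ generates a module $V$ of dimension $\leqslant C^N$, because $\beta$ is small. The map $V\to D\otimes D'$ is non-zero. So $D$ is a quotient of $V\otimes D'^*$, and
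\begin{equation}\label{E4.4}
\dim D\leqslant C^N\dim D' .
\end{equation}

Next, write $w=\sum_Tw_T$, where $w_T$ has $\beta_1$ in the positions from $T\subset\{1,\dots,N\}$ and $\beta_2$ elsewhere. Then $D\boxtimes D'$ is a composition factor of the module $W_T$ generated by some $w_T$. Let $j=|T|$.

For the first copy of $\fS_N$, the module $W_T$ is a quotient of a module induced from $\fS_j\times\fS_{N-j}$. The inducing module is spanned by the translates of $w_T$ in which the $y_i$, $i\in T$, occupy the positions from $T$. As $\beta_1$ is small in $y$, it is a sum of $\fS_j$-modules of dimension $\leqslant C^N$. Simple $\fS_{N-j}$-modules have dimension $\leqslant\sqrt{(N-j)!}$. This, and the same argument for the second copy of $\fS_N$, gives
$$\dim D\leqslant(2C)^N\sqrt{(N-j)!},\qquad\dim D'\leqslant(2C)^N\sqrt{j!}\,.$$
With \eqref{E4.4} we obtain $(\dim D)^2\leqslant(4C^3)^N\sqrt{N!}$. For large $r$ this contradicts \eqref{E4.3}.
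\end{proof}

\begin{proof}[Proof of Proposition \ref{P4.4}]
Every Lie monomial of degree $\geqslant l$ lies in a finite sum of nilpotent ideals of $\fL$. Its image therefore generates a nilpotent ideal of $U_0$. By \eqref{E4.2}, so does the word $x_1\cdots x_{pl}$.

Let $m$ be minimal such that $x_1\cdots x_m$ generates a nilpotent ideal of $U$. We claim that $m=1$. Suppose $m\geqslant2$, and put $\phi=x_1\cdots x_{m-1}$.

Let $\mathcal S$ be the set of forms which satisfy the hypotheses of Lemma \ref{L4.6}. It contains $\phi y$, because $\phi[y,y']=(\phi y)y'-(\phi y')y$. If $\beta\in\mathcal S$, then the form $\beta'(y;y'',z)=\beta([y,y''];z)$ is small in $y$ by Lemma \ref{L4.6}. The Jacobi identity gives
$$\beta'([y,y'];y'',z)=\beta'(y;[y',y''],z)-\beta'(y';[y,y''],z),$$
so $\beta'\in\mathcal S$. By induction, all the forms $\phi\cdot[y,z_1,\dots,z_j]$ are small in $y$.

In a product $\phi\,\ell_1\cdots\ell_j\,y$ with Lie polynomials $\ell_i$, move the $\ell_i$ to the right of $y$. Together with \eqref{E4.2}, this shows that $\phi Uy$ lies in a finite sum of nilpotent ideals. Now substitute $y=x_1$. Since $\phi U\phi\subset\phi Ux_1U$, the element $\phi$ generates a nilpotent ideal. This contradicts the choice of $m$.

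Thus the form $\beta=y$ is small. By Lemma \ref{L4.5}c), the multilinear words in $N$ variables span a space of dimension $\leqslant C^N$ in $U$, and hence in $U_0$.

By \eqref{E4.2}, a multilinear polynomial in $N$ variables is an identity of $U_0$ if it vanishes whenever each variable is replaced by a product of fewer than $p$ new generators. This amounts to at most $p^NC^{pN}$ linear conditions on $N!$ coefficients. For large $N$ they have a non-zero solution.
\end{proof}

\subsection{Periods dividing $420$}\label{S4.5}

\begin{Thm}\label{T4.7}
There is an absolute constant $c$ with the following property. For every $p$, every finite extension $K/\Q_p$ and every finite Galois extension $L/K$ whose group has period dividing $420$,
$$v(L/K)\leqslant c\,e_K .$$
\end{Thm}

\begin{proof}
By Lemma \ref{L1.1}a), we may assume that the period is $3$, $4$, $5$ or $7$ and is a power of $p$.

Groups of period $3$ have class $\leqslant3$, so Lemma \ref{L1.1}c) applies.

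By Mann's theorem \cite{Ma}, a group of period $4$ with $r$ generators has order $2^h$ with $h\leqslant(4+2\sqrt2)^r$. So Proposition \ref{P4.3}a) applies.

For $p=5$, every element of $\fL$ generates a nilpotent ideal, by Higman's theorem \cite{Hi}, cf.\ also \cite{VL}.

For $p=7$, Vaughan-Lee \cite{VL7} proved that every element $[x,y,y,y,y]$ of $\fL$ generates a nilpotent ideal. The quotient of $\fL$ by the sum of these ideals is a $4$-Engel Lie algebra of characteristic $7$, so it is nilpotent \cite{Pu}. Hence some commutator $[x_1,\dots,x_l]$ lies in a finite sum of nilpotent ideals.

In the last two cases, Propositions \ref{P4.4} and \ref{P4.3}b) finish the proof.
\end{proof}

\begin{Cor}\label{C4.8}
Let $F'/F$ be a Galois extension of number fields whose group has period dividing $420$. Suppose that all finite primes ramified in $F'/F$ lie over a finite set $\Sigma$ of rational primes. Then the root discriminants satisfy
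$$\mathrm{rd}(F')\leqslant210^{\,c}\,\mathrm{rd}(F)\prod_{p\in\Sigma}p .$$
\end{Cor}

\begin{proof}
Normalize the valuation at a prime above $p$ so that $p$ has valuation $1$. The different of $F'/F$ then has valuation at most $c+1$ if $p\leqslant7$, and at most $1$ if $p>7$.
\end{proof}

\end{document}
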